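\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sd}{\bigtriangleup}

\title{A Short Proof that $k$-Distant Submodular Functions\\ Can Be Minimized in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set function is $k$-distant submodular if the submodular inequality can fail only for two sets that differ in fewer than $k$ elements.
Mizutani proved that an integer-valued function of this kind on $n$ elements can be minimized in time polynomial in $n^k$ and the bit length of its values.
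This paper gives a shorter proof.
We use uncrossing and the triangle inequality to show that the convex closure of the function is the value of a small linear program, and then minimize the convex closure from its values alone.
The argument needs no linear programming duality and no analysis of extreme points.
\end{abstract}

\section{Introduction}

Let $f:2^S\to\mathbb{R}$ be a function on the subsets of a finite set $S$, accessed through an oracle that returns its values.
The \textit{submodular inequality} for $X,Y\subseteq S$ is
\begin{align*}
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y),
\end{align*}
and $f$ is \textit{submodular} if no pair violates it.
Such functions can be minimized in polynomial time, either by the ellipsoid method, as shown by Gr\"otschel, Lov\'asz, and Schrijver \cite{gls1981}, or by the combinatorial algorithms of Iwata, Fleischer, and Fujishige \cite{iff2001} and Schrijver \cite{schrijver2000}.

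Mizutani \cite{mizutani2024} asked for the inequality only when the two sets are far apart.
Write $X\sd Y$ for the symmetric difference, and let $k$ be a positive integer.
Then $f$ is \textit{$k$-distant submodular} if the inequality holds whenever $|X\sd Y|\ge k$.
For $k\le 2$ this is ordinary submodularity.
Extending a result of Mizutani and Yoshida \cite{my2024} on 2/3-submodular functions, Mizutani obtained the following theorem, which we reprove here.

\begin{thm}[Mizutani \cite{mizutani2024}]
\label{thm:main}
Suppose that $f:2^S\to\mathbb{Z}$ is $k$-distant submodular and that $|f(X)|\le B$ for all $X\subseteq S$.
Then one can find a set minimizing $f$ with a number of arithmetic steps and oracle calls that is polynomial in $|S|^k$ and $\log B$.
\end{thm}

The proof in \cite{mizutani2024} maximizes a linear function over the polyhedron $\{x\in\mathbb{R}^S\mid x(T)\le f(T)\ \text{for all } T\subseteq S\}$, where $x(T)=\sum_{s\in T}x(s)$.
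It has four steps.
First, uncrossing and a count over paired indices show that some dual optimal solution is supported on sets close to a chain.
Second, an auxiliary weight vector and complementary slackness show that, for distinct weights, an optimal extreme point of the program restricted to these sets satisfies all the other constraints.
Third, ties among the weights are removed by a perturbation, which is analyzed with Cramer's rule.
Finally, optimization is converted into separation, and $f$ is minimized by binary search.

We work instead with the \textit{convex closure} $\hat f$ of $f$.
For $w\in[0,1]^S$, the number $\hat f(w)$ is the least expected value of $f$ on a random set that contains each element $s$ with probability $w(s)$.
This function is convex and has the same minimum as $f$, whatever $f$ is.
Since a convex function can be minimized from its values, the only task is to evaluate $\hat f$.
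We need only the value of a linear program for this, and not a feasible point of its dual, so the second and third steps above disappear.
For a submodular function, an optimal random set is a prefix of the ordering of $S$ by decreasing $w$ \cite{lovasz1983}.
This fails already for $k=3$.

\begin{ex}[Prefixes are not enough]
Let $|S|=n\ge 3$, and let $f(X)$ be $0$ if $|X|\le 1$ and $1$ otherwise.
The submodular inequality fails only for two distinct singletons, so $f$ is $3$-distant submodular.
At $w=(1/n,\ldots,1/n)$, a random prefix has expected value $1/n$, whereas a uniformly random singleton has expected value $0$.
\end{ex}

We show that it suffices to allow prefixes in which at most $k-2$ elements have been exchanged.
To prove this, we compare a set in the support with the prefix \textit{of the same size}.
The triangle inequality then replaces the count in the first step above.
Our family of sets is larger than the one in \cite{mizutani2024}, and we claim no improvement in the exponent of the running time.

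\paragraph{Related work.}
The idea of restricting a linear program to sets near a chain is taken from \cite{mizutani2024}, which builds on \cite{my2024}.
Claim \ref{clm:uncross} below is the uncrossing step of that proof; the technique goes back to Edmonds \cite{edmonds1970}.
Minimizing a set function through a convex extension is the approach of Lov\'asz \cite{lovasz1983}, and the description of the convex closure by random sets is standard (see e.g.\ \cite{dughmi2009}).
Further examples and applications of $k$-distant submodular functions can be found in \cite{mizutani2024}, together with a proof that their minimization is \textit{W}[1]-hard with parameter $k$.

\paragraph{Organization.}
Section \ref{sec:pre} fixes notation, computes a bound on $|f|$, and states the form of the ellipsoid method that we use.
Section \ref{sec:algo} evaluates the convex closure and deduces Theorem \ref{thm:main}.

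\section{Preliminaries}
\label{sec:pre}

From now on, $f:2^S\to\mathbb{Z}$ is $k$-distant submodular and $n=|S|$.
We may assume that $n\ge 2$, and also that $k\ge 2$, since a $1$-distant submodular function is $2$-distant submodular.
Note that $(n+1)^k\le n^{2k}$, and that $S$ has at most $(n+1)^m$ subsets of size at most $m$.
We write $\chi_T\in\{0,1\}^S$ for the incidence vector of $T\subseteq S$.
Two sets are \textit{comparable} if one includes the other.
The quantity $|X\sd Y|$ is the Hamming distance of $\chi_X$ and $\chi_Y$, so it obeys the triangle inequality.

The first lemma, a variant of \cite[Lemma 2.1]{mizutani2024}, is needed only when $B$ is not part of the input.

\begin{lem}
\label{lem:bound}
Let $M$ be the maximum of $|f(T)|$ over all $T$ with $|T|\le k$ or $T=S$.
Then $|f(X)|\le(2n+1)M$ for every $X\subseteq S$.
\end{lem}

\begin{proof}
If $|Y|\ge k$ and $s\notin Y$, the submodular inequality for $Y$ and $\{s\}$ gives $f(Y\cup\{s\})-f(Y)\le f(\{s\})-f(\emptyset)\le 2M$.
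We may assume that $|X|>k$.
Take $T\subseteq X$ of size $k$.
Adding elements one at a time, from $T$ to $X$ and then from $X$ to $S$, we get $f(S)-2nM\le f(X)\le f(T)+2nM$.
\end{proof}

The number $M$ is found with at most $(n+1)^k+1$ oracle calls, and $M\le B$.
Replacing $B$ by $(2n+1)M$, we may therefore assume that $B$ is a known integer.

Apart from polynomial time linear programming \cite{khachiyan1979}, we use one external result.
It concerns arbitrary convex bodies, and is the case of a linear objective in \cite[Theorem 4.3.13]{gls1988}.
Balls and distances in $\mathbb{R}^d$ are Euclidean.

\begin{thm}[Yudin and Nemirovski\u{\i} \cite{yn1976}; Gr\"otschel, Lov\'asz, and Schrijver \cite{gls1988}]
\label{thm:gls}
Let $K\subseteq\mathbb{R}^d$ be a compact convex set, given by an oracle that tests membership of rational points.
Let $a,c\in\mathbb{Q}^d$ and rationals $0<\epsilon<r\le R$ be given, where $K$ includes the ball of radius $r$ around $a$ and lies in the ball of radius $R$ around the origin.
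Then one can compute a rational point $p$ within distance $\epsilon$ of $K$ such that
\begin{align*}
c^\top p\le c^\top q+\epsilon\quad\text{whenever $K$ includes the ball of radius $\epsilon$ around $q$.}
\end{align*}
The algorithm is deterministic.
Its running time, and hence the number and length of its queries, is polynomial in $d$ and the encoding length of $a,c,r,R,\epsilon$.
\end{thm}

\section{A polynomial algorithm}
\label{sec:algo}

For $w\in[0,1]^S$, the convex closure $\hat f(w)$ is the optimal value of the linear program
\begin{align*}
(\mathrm{C})\qquad \text{minimize}\quad&\sum_{T\subseteq S}y_Tf(T)\\
\text{subject to}\quad&\sum_{T\subseteq S}y_T\chi_T=w,\qquad\sum_{T\subseteq S}y_T=1,\qquad y\ge 0.
\end{align*}
Its feasible region is a nonempty polytope, because the cube is the convex hull of the vectors $\chi_T$.
Sort $S$ by nonincreasing $w$, breaking ties arbitrarily, and let $U_i$ consist of the first $i$ elements for $i=0,\ldots,n$.
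Thus $U_i$ has the largest weight $w(U_i)$ among all sets of size $i$.
Define
\begin{align*}
\mathcal{N}(w)=\{V\subseteq S\mid |V\setminus U_{|V|}|\le k-2\}.
\end{align*}
A member of $\mathcal{N}(w)$ arises from some $U_i$ by deleting at most $k-2$ elements and adding equally many.
Hence $\mathcal{N}(w)$ has at most $(n+1)^{2k-3}$ members and can be listed in time polynomial in $n^k$.

\begin{lem}
\label{lem:support}
Some optimal solution $y$ of $(\mathrm{C})$ has $y_T=0$ for all $T\notin\mathcal{N}(w)$.
\end{lem}

\begin{proof}
Among the optimal solutions, choose $y$ with $\sum_Ty_T|T|^2$ as large as possible, and let $\mathcal{L}=\{T\mid y_T>0\}$.

\begin{clm}
\label{clm:uncross}
If $X,Y\in\mathcal{L}$ are incomparable, then $|X\sd Y|\le k-1$.
\end{clm}

\begin{proof}[Proof of Claim \ref{clm:uncross}]
Otherwise, move mass $\alpha=\min\{y_X,y_Y\}$ from $X$ to $X\cup Y$ and from $Y$ to $X\cap Y$.
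The solution stays feasible because $\chi_X+\chi_Y=\chi_{X\cup Y}+\chi_{X\cap Y}$, and it stays optimal by the submodular inequality for $X$ and $Y$.
But $\sum_Ty_T|T|^2$ grows by $2\alpha|X\setminus Y||Y\setminus X|>0$.
\end{proof}

Assume that some $V\in\mathcal{L}$ is not in $\mathcal{N}(w)$, and put $U=U_{|V|}$.
Then $|U|=|V|$ and $|U\sd V|\ge 2(k-1)>0$.
We check that every $T\in\mathcal{L}$ is at least as close to $V$ as to $U$.
If $T$ and $V$ are comparable, then
\begin{align*}
|T\sd V|=\bigl||T|-|V|\bigr|=\bigl||T|-|U|\bigr|\le|T\sd U|.
\end{align*}
If they are not, then Claim \ref{clm:uncross} and the triangle inequality give
\begin{align*}
|T\sd V|\le k-1\le|U\sd V|-|T\sd V|\le|T\sd U|.
\end{align*}
As $|U|=|V|$, this says that $|T\cap V|\ge|T\cap U|$ for every $T\in\mathcal{L}$, and the inequality is strict for $T=V$.
Therefore
\begin{align*}
w(V)=\sum_{T\in\mathcal{L}}y_T|T\cap V|>\sum_{T\in\mathcal{L}}y_T|T\cap U|=w(U),
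\end{align*}
although $U$ has the largest weight among the sets of its size.
This contradiction proves the lemma.
\end{proof}

By Lemma \ref{lem:support}, deleting the variables $y_T$ with $T\notin\mathcal{N}(w)$ does not change the optimal value of $(\mathrm{C})$.
Solving the linear program that remains, we obtain the following.

\begin{cor}
\label{cor:eval}
For rational $w\in[0,1]^S$, the value $\hat f(w)$ can be computed exactly in time polynomial in $n^k$, $\log B$, and the encoding length of $w$.
\end{cor}

It remains to apply Theorem \ref{thm:gls} to the region above the graph of $\hat f$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compute $\mu=\min_Xf(X)$.
Let $K\subseteq\mathbb{R}^S\times\mathbb{R}$ be the convex hull of the points $(\chi_T,f(T))$ and $(\chi_T,B+1)$ for $T\subseteq S$.
By the definition of $\hat f$,
\begin{align*}
K=\{(w,t)\mid w\in[0,1]^S,\ \hat f(w)\le t\le B+1\},
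\end{align*}
so Corollary \ref{cor:eval} provides a membership test for $K$.
The set $K$ lies in the ball of radius $n+B+1$ around the origin.
It includes the cube $[0,1]^S\times[B,B+1]$, and hence the ball of radius $1/2$ around the center $a$ of this cube.

Apply Theorem \ref{thm:gls} with the last coordinate as the objective and with $\epsilon=1/(8B+5)$.
Let $t$ be the last coordinate of the output.
Every point of $K$ has last coordinate at least $\mu$, so $t\ge\mu-\epsilon$.
On the other hand, let $X$ minimize $f$.
By convexity, $K$ includes the ball of radius $\epsilon$ around $q=(1-2\epsilon)(\chi_X,\mu)+2\epsilon a$, and so
\begin{align*}
t\le\mu+2\epsilon\left(B+\tfrac12-\mu\right)+\epsilon\le\mu+(4B+2)\epsilon<\mu+\tfrac12.
\end{align*}
Thus $\mu$ is the integer nearest to $t$.
The total time is polynomial in $n^k$ and $\log B$.

To find a minimizer, write $S=\{s_0,\ldots,s_{n-1}\}$ and compute in the same way the minimum of
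\begin{align*}
g(X)=2^nf(X)+\sum_{s_i\in X}2^i.
\end{align*}
This function is $k$-distant submodular, and $|g|\le 2^n(B+1)$.
The sum on the right lies between $0$ and $2^n-1$.
Hence the minimizer of $g$ also minimizes $f$, and its elements are given by the binary digits of $(\min g)\bmod 2^n$.
\end{proof}

\begin{rem}
The use of a membership oracle is only a convenience.
The original ellipsoid method of \cite{gls1981} needs a weak separation oracle, and Lemma \ref{lem:support} supplies one as well.
Such an oracle may move the query point slightly, so we may assume that it is a point $(w,t)$ in which the coordinates of $w$ are distinct.
The only nontrivial case is that $w\in[0,1]^S$ and $t<\hat f(w)$.
An optimal dual solution of $(\mathrm{C})$ restricted to $\mathcal{N}(w)$ is an affine function $\ell$ with $\ell(w)=\hat f(w)$ and $\ell(\chi_T)\le f(T)$ for all $T\in\mathcal{N}(w)$.
Every $u\in[0,1]^S$ near $w$ has $\mathcal{N}(u)=\mathcal{N}(w)$, so $\ell(u)\le\hat f(u)$ by Lemma \ref{lem:support}.
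The convex function $\hat f-\ell$ thus has a local minimum at $w$, which must be global.
Hence $\ell\le\hat f$ on the whole cube, and the graph of $\ell$ separates $(w,t)$ from $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{dughmi2009}
S.~Dughmi.
Submodular functions: Extensions, distributions, and algorithms. A survey.
arXiv:0912.0322, 2009.

\bibitem{edmonds1970}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \textit{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{gls1981}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
\textit{Combinatorica}, 1:169--197, 1981.

\bibitem{gls1988}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\textit{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{iff2001}
S.~Iwata, L.~Fleischer, and S.~Fujishige.
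A combinatorial strongly polynomial algorithm for minimizing submodular functions.
\textit{Journal of the ACM}, 48:761--777, 2001.

\bibitem{khachiyan1979}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\textit{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem{lovasz1983}
L.~Lov\'asz.
Submodular functions and convexity.
In \textit{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem{mizutani2024}
R.~Mizutani.
A polynomial algorithm for minimizing $k$-distant submodular functions.
arXiv:2407.05127, 2024.

\bibitem{my2024}
R.~Mizutani and Y.~Yoshida.
Polynomial algorithms to minimize 2/3-submodular functions.
In \textit{Integer Programming and Combinatorial Optimization (IPCO 2024)}. Springer, 2024.

\bibitem{schrijver2000}
A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
\textit{Journal of Combinatorial Theory, Series B}, 80:346--355, 2000.

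\bibitem{yn1976}
D.~B. Yudin and A.~S. Nemirovski\u{\i}.
Informational complexity and efficient methods for the solution of convex extremal problems (in Russian), 1976.
English translation in \textit{Matekon}, 13(3):25--45, 1977.

\end{thebibliography}

\end{document}
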